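\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[Invariants of isogenous elliptic curves]
{Invariants of isogenous elliptic curves from Weierstrass equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only the group law and divisors, that the
discriminants of $p$-isogenous elliptic curves satisfy $\Delta'=\Delta^p$
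up to 12th powers (cubes if $p=2$, 4th powers if $p=3$). For $p>3$ the
12th root is an explicit product over the kernel. We also simplify the
proof of T.~and V.~Dokchitser's table of local invariants of isogenous curves.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let
$$
  \phi: E\longrightarrow E'
$$
be an isogeny of elliptic curves of prime degree $p$. In \cite{DD},
T.~and V.~Dokchitser compare the invariants of the two curves, first the
discriminants over any field of characteristic 0, and then the reduction
data over $l$-adic fields. The purpose of this paper is to prove both
comparisons more simply. The first one is due to Coates
(\cite{Coa}, appendix) when $p>3$:

\begin{theorem}[\cite{DD} Thm.~1.1]
\label{main}
Suppose $\phi$ is defined over a field $\cK$ of characteristic $0$, and
let $\Delta,\Delta'$ be the discriminants of any Weierstrass equations for
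$E,E'$ over $\cK$. Then $\Delta^p/\Delta'$ lies in $\cK^{\times3}$ if $p=2$,
in $\cK^{\times4}$ if $p=3$, and in $\cK^{\times12}$ if $p>3$.
\end{theorem}

The proof in \cite{DD} uses complex uniformisation, the modularity of an
eta-quotient and the rationality of values of modular forms, with separate
computations for $p=2$ and $3$. Fukuda and Yoshikawa \cite{FY} obtain
Coates' result by describing the torsor of 12th roots of $\Delta$ in terms
of $E[3]$ and $E[4]$, with the help of modular curves and the Tate curve.

Our proof is to multiply two addition formulae over $\ker\phi$. One gives
a 4th root of $\Delta^p/\Delta'$ for all odd $p$, and the other shows that
this root is a cube when $p>3$. For equations of the form
$y^2=\text{monic cubic}$, with $\omega=dx/2y$ and $\omega'=dx'/2y'$, the
outcome is
$$
  \frac{\Delta^p}{\Delta'}=
  \Biggl(\frac{\phi^*\omega'}{\omega}
  \prod_{O\ne P\in\ker\phi}\frac{2y(P)}{x(P)-x(2P)}\Biggr)^{12}
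  \qquad(p>3).
$$
The two addition formulae are classical (cf.~\cite{WW} Ch.~XX), and so are
analytic expressions for quotients of discriminants as products of division
values. The closest earlier method is that of the distribution relations for
elliptic units, see \cite{Rob}, \cite{Coa} and \cite{Sch}~\S1; the idea of
interchanging products over subgroups of coprime orders comes from there.
Here it is applied to the coordinate $y$ itself, so there is no theta
function to construct or normalise, and no root of unity to determine.

The second comparison is the following (see \S1.1 for the notation).

\begin{theorem}[\cite{DD} Table 1]
\label{local}
Suppose $\phi$ is defined over a finite extension $K$ of $\Q_l$. If $E$ has
potentially multiplicative reduction, then $\nu=-v(j)$ and $\nu'=-v(j')$
satisfy $\nu=p\nu'$ or $\nu'=p\nu$. The invariants of $E$ and $E'$ are
related as in Table~\ref{tab}.
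\end{theorem}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Reduction of $E/K$ & $\delta,\delta'$ & $\lambda$ mod units & $c/c'$
  & Kodaira types\\
\hline\hline
good ordinary & $\delta=\delta'=0$ & $(\dagger)$ & 1 & $\I_0,\ \I_0$\\
good supersingular & $\delta=\delta'=0$ & 1 if $l\ne p$ & 1 & $\I_0,\ \I_0$\\
\hline
split mult., $\nu=p\nu'$ & $\delta=p\delta'$ & 1 & $p$ & $\I_\nu,\ \I_{\nu'}$\\
split mult., $\nu'=p\nu$ & $\delta'=p\delta$ & $p$ & $1/p$ & $\I_\nu,\ \I_{\nu'}$\\
\hline
nonsplit mult., $\nu=p\nu'$ & $\delta=p\delta'$ & 1
  & 2 if $p=2$, $\delta'$ odd; else 1 & $\I_\nu,\ \I_{\nu'}$\\
nonsplit mult., $\nu'=p\nu$ & $\delta'=p\delta$ & $p$
  & $\frac12$ if $p=2$, $\delta$ odd; else 1 & $\I_\nu,\ \I_{\nu'}$\\
\hline
additive pot.\ mult. &&&&\\
\quad $\nu=p\nu'$ & $\delta'-\delta=\nu'-\nu$ & 1
  & $(\ddagger)$ if $p=2$; else 1 & $\I_n^*,\ \I^*_{n+\nu'-\nu}$\\
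\quad $\nu'=p\nu$ & $\delta'-\delta=\nu'-\nu$ & $p$
  & $(\ddagger)$ if $p=2$; else 1 & $\I_n^*,\ \I^*_{n+\nu'-\nu}$\\
&&&& ($n=\nu$ if $l\ne2$)\\
\hline
additive pot.\ good, $l\ne p$ &&&&\\
\quad $p=3$, $\IV$ or $\IV^*$, $\mu_3\not\subset K$
  & $\delta'=\delta$ & 1 & $(*)$ & same\\
\quad $p=2$, $\I_0^*$ & $\delta'=\delta$ & 1 & $(\ddagger)$ & same\\
\quad otherwise & $\delta'=\delta$ & 1 & 1 & same\\
\hline
additive pot.\ good, $l=p$ &&&&\\
\quad pot.\ ordinary & $\delta'=\delta$ & $(\dagger)$
  & $(\ddagger)$ if $p=2$; else 1 & same\\
\quad tame pot.\ supersingular & $\delta'=12-\delta$ & --- & 1 & opposite\\
\hline
\end{tabular}

\medskip
\begin{minipage}{0.93\textwidth}
$(\dagger)$ is $p$ if $\ker\phi\subset\hat E(\m_L)$, and 1 if not. Here
$L/K$ is any finite extension over which $E$ has good reduction and the
points of $\ker\phi$ are rational, and $\hat E$ is the formal group of a
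minimal equation over $L$.

\smallskip
$(\ddagger)$ is 1 if $\Delta/\Delta'$ is a norm from $F$; otherwise it is 2 or
$\frac12$ according as $\Delta$ or $\Delta'$ is a norm. Here $F/K$ is any
quadratic extension over which $E$ has good or split multiplicative reduction.

\smallskip
$(*)$ is 3 if $E(K)[3]\ne0$, and $\frac13$ if not.
\end{minipage}

\medskip
\caption{Invariants of $E$ and $E'$ over an $l$-adic field}
\label{tab}
\end{table}

The table contains every entry determined in \cite{DD} Table 1. Like that
table, it makes no claim for $l=p$ about $\lambda$ in the potentially
supersingular case, or about wild potentially supersingular reduction;
see Gealy and Klagsbrun \cite{GK} for progress on these.

The hardest entries are those for ramified quadratic twists of semistable
curves. In \cite{DD} they come from Schaefer's formula for the cokernel of
$\phi$, a limit over unramified extensions, the norm indices of Kramer and
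Tunnell \cite{KT}, and a theorem of Lorenzini \cite{Lor}. We replace these
four ingredients by one explicit equation for the twist (Lemma~\ref{twist}).
The conclusions of that lemma are essentially known from \cite{KT,Lor}; see
also \cite{Tw} for a general study of twists through Tate's algorithm.
Several short steps are kept from \cite{DD}, and are proved again below:
the computation for $p=2$ in \S\ref{s:root}, the passage to a field of
semistable reduction and the use of Theorem~\ref{main} in \S\ref{s:disc},
and the comparison of components and component groups in
\S\ref{s:kod}--\S\ref{s:tam}. The Tamagawa quotients for types
$\IV,\IV^*,\I_0^*$ with $l\ne p$ go back to \cite{DD08}.

\medskip\noindent
{\bf 1.1. Notation.}
The dual of $\phi$ is $\phi^t$, and a dash marks an invariant of $E'$.
From \S\ref{s:twist} on, the base field $K$ is a finite extension of $\Q_l$,
possibly with $l=p$, and we write

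\smallskip
\begin{tabular}{ll}
$\cO_K,\ \m$ & the ring of integers of $K$ and its maximal ideal\\
$v$ & the valuation on $\bar K$ with $v(K^\times)=\Z$\\
$\Delta,\ \omega$ & discriminant and differential of a minimal equation for $E/K$\\
$\delta,\ \nu$ & $v(\Delta)$ and $\max(0,-v(j))$, where $j$ is the $j$-invariant of $E$\\
$\lambda$ & the scalar $\phi^*\omega'/\omega$\\
$c,\ \bar c$ & Tamagawa numbers of $E$ over $K$ and over $K^{nr}$\\
$f,\ m$ & conductor exponent, and number of geometric components\\
 & of the special fibre of the minimal regular model.
\end{tabular}

\smallskip\noindent
Additive reduction is \emph{tame} if $f=2$. The pairs of \emph{opposite}
types are $\{\II,\II^*\}$, $\{\III,\III^*\}$ and $\{\IV,\IV^*\}$, and
$\I_0^*$ is its own opposite.

\medskip\noindent
{\bf 1.2. Layout.}
The whole proof of Theorem~\ref{main} is in \S\ref{s:root}, which needs
nothing else from the paper. Theorem~\ref{local} is proved column by column
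in \S\ref{s:disc}--\S\ref{s:tam}, after the lemma on twists in
\S\ref{s:twist}. Appendix~\ref{s:app} states the standard facts on
reduction that are used there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 12th root of $\Delta^p/\Delta'$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:root}

In this section $\cK$ is any field of characteristic not 2. A change of
equation multiplies the discriminant by a 12th power, so we may take
$$
  E: y^2=g(x)=(x-e_1)(x-e_2)(x-e_3),\qquad \omega=\frac{dx}{2y},\qquad
  \Delta=16\prod_{i<k}(e_i-e_k)^2,
$$
with $g\in\cK[x]$, and similarly for $E'$.

\begin{lemma}
The following are identities of rational functions of $P,Q\in E$:
\begin{gather}
  \prod_{T\in E[2]}2y(Q+T)=\Delta, \label{four}\\
  \bigl(x(Q-P)-x(Q+P)\bigr)\bigl(x(P)-x(Q)\bigr)^2=2y(P)\cdot2y(Q).
  \label{chord}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q=(x,y)$, $T_i=(e_i,0)$ and $g_i=\prod_{k\ne i}(e_i-e_k)$. The addition
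law gives $x(Q+T_i)=e_i+g_i/(x-e_i)$. Differentiating, and using that $dx/y$
is translation invariant, we get $y(Q+T_i)=-g_i\,y/(x-e_i)^2$. As
$\prod(x-e_i)^2=y^4$, the product in \eqref{four} is $-16g_1g_2g_3=\Delta$.

By the addition law again, $x(Q-P)-x(Q+P)$ is the difference of the squares
of the two slopes $\frac{y(Q)\pm y(P)}{x(Q)-x(P)}$. This is \eqref{chord}.
\end{proof}

\begin{theorem}
\label{root}
Let $\phi:E\to E'$ be a separable isogeny over $\cK$ of any odd degree $n$.
Put $\lambda=\phi^*\omega'/\omega$ and $A=\prod 2y(P)$, the product being over
the non-zero points of $G=\ker\phi$.
\begin{enumerate}
\item We have $\lambda,A\in\cK^\times$ and $\Delta^n/\Delta'=(\lambda^3A)^4$.
\item If $3\nmid n$, then $B=\prod\bigl(x(P)-x(2P)\bigr)$, taken over the
same points, lies in $\cK^\times$, and $A^2=B^3$. Hence
$\Delta^n/\Delta'=(\lambda A/B)^{12}$.
\end{enumerate}
\end{theorem}

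\begin{proof}
The products $A$ and $B$ are Galois invariant, so they lie in $\cK$. Also
$A\ne0$ as $G$ has no point of order 2, and $\lambda\ne0$ as $\phi$ is
separable.

(1) The divisor of $y$ is $\sum_{T\in E[2]}(T)-4(O)$, and $\phi$ is unramified
and maps $E[2]$ bijectively to $E'[2]$. So the two sides of
\begin{equation}
\label{norm}
  \prod_{P\in G}2y(Q+P)=\lambda^3A\cdot2y'(\phi Q)
\end{equation}
have the same divisor as functions of $Q$. They also have the same leading
term $-2Az^{-3}$ in the parameter $z=-x/y$ at $O$, because
$y=-z^{-3}+\cdots$ and $\omega=(1+\cdots)dz$, whence
$z'\circ\phi=\lambda z+\cdots$. Thus \eqref{norm} holds. Multiply it over the
four translates of $Q$ by $E[2]$. By \eqref{four} for $E$ and for $E'$, the
result is $\Delta^n=(\lambda^3A)^4\Delta'$.

(2) For $P\in G\setminus\{O\}$, none of $P,2P,3P,4P$ is $O$. Taking $Q=2P$
and $Q=3P$ in \eqref{chord} gives
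\begin{align*}
  \bigl(x(P)-x(3P)\bigr)\bigl(x(P)-x(2P)\bigr)^2&=2y(P)\cdot2y(2P),\\
  \bigl(x(2P)-x(4P)\bigr)\bigl(x(P)-x(3P)\bigr)^2&=2y(P)\cdot2y(3P).
\end{align*}
Multiply over all $P$, and write $C=\prod(x(P)-x(3P))$. Since doubling and
tripling permute $G\setminus\{O\}$, we find
$$
  CB^2=A^2=BC^2.
$$
As $A\ne0$, it follows that $B=C\ne0$ and $A^2=B^3$. Therefore $A=(A/B)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For odd $p$, apply Theorem~\ref{root}. For $p=2$, move the non-zero point of
the kernel to $(0,0)$. Then $E$ is $y^2=x^3+ax^2+bx$, and its quotient $E'$
is $y^2=x^3-2ax^2+(a^2-4b)x$ (\cite{Sil1} III.4.5). The discriminants are
$16b^2(a^2-4b)$ and $256b(a^2-4b)^2$, so $\Delta^2/\Delta'=b^3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:twist}

We now work over $K$, in the notation of \S1.1. The next lemma is about a
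single curve. Its proof uses twice that the power series $\sqrt{1+4T}$ lies
in $1+T\Z[[T]]$.

\begin{lemma}
\label{twist}
Suppose $E/K$ has additive reduction, and is either potentially
multiplicative, or potentially ordinary with $l\le3$. Then $E$ has good or
split multiplicative reduction over some quadratic extension $F/K$. For every
such $F$, with discriminant of valuation $\kappa$, say:
\begin{enumerate}
\item $E$ has type $\I_n^*$ for some $n\ge0$, and $\delta=\nu+6\kappa$.
\item If $\nu>0$ or $l=2$, then $c=4$ when $\Delta$ is a norm from $F$, and
$c=2$ when it is not.
\end{enumerate}
\end{lemma}

\begin{proof}
Either $v(j)<0$, or $v(j)=0$ and $l\mid432$ (Fact~\ref{f:good}(b)). So
$j\ne0,1728$, and Hensel's lemma gives $t\in\cO_K$ with $t(1+432t)=-1/j$ and
$v(t)=\nu$. The curve $y^2+xy=x^3+t$ has $c_4=1$ and discriminant $1/j$, so it
has $j$-invariant $j$, and its reduction is good or split multiplicative.
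Hence $E$ is its twist by a quadratic extension $F/K$ (\cite{Sil1} X.5.4),
which is ramified because $E$ is additive.

It is enough to treat this $F$. If $\nu>0$ there is no other choice, since a
non-trivial quadratic twist of a split multiplicative curve is not split
multiplicative. If $\nu=0$, the character of any other choice differs from
that of $F$ by an unramified one. This changes neither $\kappa$ nor the norms
of even valuation, and $\delta$ is even by (1).

(1) Let $\theta$ be a uniformiser of $F$, with minimal polynomial
$X^2+a_1X-a_2$, and put $d=a_1^2+4a_2$. Then $v(a_1)\ge1$, $v(a_2)=1$,
$v(d)=\kappa$ and $F=K(\sqrt d)$. The twist of $(2y+x)^2=4x^3+x^2+4t$ by $d$ is
\begin{equation}
\label{square}
  Y^2=4x^3+dx^2+4d^3t.
\end{equation}
Substituting $Y=2y+a_1x$, we get the equation
\begin{equation}
\label{model}
  E:\quad y^2+a_1xy=x^3+a_2x^2+d^3t,
\end{equation}
of discriminant $d^6/j$. With $a_2$ as the uniformiser, its cubic in Tate's
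algorithm is $T^3+T^2+t(d/a_2)^3$. Modulo $\m$ this is $T^2(T+1)$, unless
$l=3$ and $\nu=0$. In that case too it has no triple root, as $(T-r)^3$ has
no $T^2$ term in characteristic 3. By Fact~\ref{f:tate}(c), the equation is
minimal and of type $\I_n^*$.

(2) Here $\kappa+\nu\ge2$, so $v(d^3t)\ge2\kappa+2\ge4$. We first show that
\begin{equation}
\label{far}
  c=4\ \text{ if $E(K)$ has a point with $v(x)\ge2$,}\qquad
  c=2\ \text{ otherwise.}
\end{equation}
In the coordinates $x_1=x/\theta^2$, $y_1=y/\theta^3$, equation \eqref{model}
is integral over $F$ and reduces to $y_1^2=x_1^3+x_1^2$. The points of $E(K)$
that avoid the singular point $(0,0)$ are $O$ and those with $v(x)\le1$. They
form a group $H$, on which reduction is a homomorphism. Its kernel consists of
$O$ and the points with $v(x)\le0$, so it is $E_0(K)$. Points with $v(x)=1$
exist: take $y=0$ and lift the simple root $-1$ of the cubic. They all reduce
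to $(-1,0)$, as $y_1$ cannot be a unit for $y\in K$. So $[H:E_0(K)]=2$, and
\eqref{far} follows because $c\mid4$.

Write $N$ for the norm from $F$ to $K$. For $x,y\in K$,
$$
  N(y-\theta x)=y^2+a_1xy-a_2x^2=\tfrac14(Y^2-dx^2)
$$
has valuation $\min(2v(y),2v(x)+1)$. In particular,
\begin{equation}
\label{small}
  v\bigl(N(y-\theta x)\bigr)=v(d^3t)\quad\Longrightarrow\quad x\in d\m.
\end{equation}
Equation \eqref{model} says that $N(y-\theta x)=x^3+d^3t$. At a point with
$v(x)\ge2$, the left-hand side has smaller valuation than $x^3$, so
$x\in d\m$ by \eqref{small}. As $d\m\subset\m^2$, it follows from
\eqref{square} and \eqref{far} that $c=4$ if and only if
$$
  Y^2-dx^2(1+4x/d)=4d^3t\qquad\text{for some }Y\in K,\ x\in d\m.
$$
The series $T\sqrt{1+4T}$ is invertible under composition in $\Z[[T]]$, so
$x\mapsto X=x\sqrt{1+4x/d}$ is a bijection of $d\m$. The condition is
therefore that $Y^2-dX^2=4d^3t$ has a solution with $X\in d\m$. By
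\eqref{small}, every solution in $K$ has $X\in d\m$. So $c=4$ if and only if
$d^3t$ is a norm. Finally,
$$
  \Delta=d^3t\cdot(-d)^3\cdot(1+4\cdot108t),
$$
where $-d=N(\sqrt d)$, and the last factor is a square since $108t\in\m$.
\end{proof}

By Fact~\ref{f:isog}, if the lemma applies to $E$ then it applies to $E'$,
with the same $F$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discriminants and differentials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:disc}

Let $L/K$ be a finite extension over which $E$ has good or split
multiplicative reduction and the points of $\ker\phi$ are rational. Write
$\lambda_L$ for the analogue of $\lambda$ for minimal equations over $L$.
A change of equation multiplies $(\Delta,\omega)$ by $(u^{-12},u)$ for some
$u$, so $\lambda^{12}\Delta'/\Delta$ does not depend on the equations.
The minimal discriminants over $L$ have valuations $\nu$ and $\nu'$, and hence
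\begin{equation}
\label{base}
  12\bigl(v(\lambda)-v(\lambda_L)\bigr)=(\delta-\nu)-(\delta'-\nu').
\end{equation}

\begin{lemma}
\label{overL}
\leavevmode
\begin{enumerate}
\item If $l\ne p$, then $\lambda$ and $\lambda_L$ are units.
\item If $\nu>0$, then either $\nu=p\nu'$ and $\lambda_L$ is a unit, or
$\nu'=p\nu$ and $\lambda_L/p$ is a unit.
\item If $l=p$ and $E$ is potentially ordinary, then $\lambda_L$ is given by
$(\dagger)$, up to a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over either field, the scalars attached to $\phi$ and $\phi^t$ are
integral and have product $p$.

(2) Over $L$, the isogeny is one of the two maps of Tate curves in
Fact~\ref{f:curve}. They pull $dz/z$ back to $dz/z$ and to $p\,dz/z$,
respectively.

(3) If $\lambda_L$ is a unit, then $\phi$ is an isomorphism on formal groups,
so $\ker\phi\not\subset\hat E(\m_L)$. If not, the reduction of $\phi$ is
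inseparable of degree $p$. It is then injective on points, so
$\ker\phi\subset\hat E(\m_L)$. Moreover, $[p]$ is not purely inseparable on
an ordinary curve, so $\phi^t$ has separable reduction, and its scalar
$p/\lambda_L$ is a unit.
\end{proof}

\begin{lemma}
\label{tame}
Suppose $E$ has tame additive potentially good reduction. Then its type is
$\II$, $\III$, $\IV$, $\I_0^*$, $\IV^*$, $\III^*$ or $\II^*$, with
$\delta=2,3,4,6,8,9$ or $10$ respectively. Moreover, $3\mid\delta$ if $l=3$,
and $4\mid\delta$ if $l=2$.
\end{lemma}

\begin{proof}
Ogg's formula gives $\delta=m+1$, and for odd $l$ the types $\I_n^*$ with
$n>0$ are excluded by Fact~\ref{f:tate}(d). Inertia acts on the Tate module
through a group of order $e>1$, prime to $l$, with $e\mid24$ and
$12\mid e\delta$ (Fact~\ref{f:good}(a)). So $3\mid\delta$ if $l=3$.
If $l=2$ then $e=3$, and a group of order 3 acting on $E[3]$ fixes a non-zero
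point. Thus $3\mid\bar c$ by Fact~\ref{f:tate}(e), and the type is $\IV$
or $\IV^*$.
\end{proof}

With Lemma~\ref{overL}, the next two theorems give the columns for
$\delta,\delta'$ and $\lambda$ in Table~\ref{tab}. (For semistable curves,
$\delta=\nu$ and $\delta'=\nu'$.)

\begin{theorem}
\label{disc}
Unless $l=p$ and $E$ is potentially supersingular,
$$
  \delta-\nu=\delta'-\nu'\qquad\text{and}\qquad v(\lambda)=v(\lambda_L).
$$
\end{theorem}

\begin{proof}
It suffices to show that one side of \eqref{base} vanishes. If $l\ne p$, the
left-hand side does. The right-hand side is $0-0$ if $E$ is semistable, and
$6\kappa-6\kappa$ if Lemma~\ref{twist} applies. This leaves additive
potentially ordinary reduction with $l=p\ge5$, which is tame. Here
$v(\lambda_L)\in\Z$ by Lemma~\ref{overL}(3), so $12\mid\delta-\delta'$,
and $\delta=\delta'$ by Lemma~\ref{tame}.
\end{proof}

\begin{theorem}
\label{super}
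If $l=p$ and $E$ has tame additive potentially supersingular reduction, then
$\delta+\delta'=12$, and $E$ and $E'$ have opposite types.
\end{theorem}

\begin{proof}
Lemma~\ref{tame} applies to both curves, so it is enough to show that
$\delta+\delta'$ is divisible by 3 and by 4. That lemma gives the first when
$p=3$ and the second when $p=2$.

If $p\ne3$, then $\delta+\delta'\equiv(p+1)\delta\bmod3$ by
Theorem~\ref{main}. When $3\nmid\delta$, the integer $j=c_4^3/\Delta$ of $K$
is not a unit. So 0 is a supersingular $j$-invariant, and $3\mid p+1$ by
Fact~\ref{f:good}(b).

If $p\ne2$, then $\delta+\delta'\equiv(p+1)\delta\bmod4$ in the same way.
This is 0 when $\delta$ is even. When $\delta$ is odd, $j-1728=c_6^2/\Delta$
is not a unit, so 1728 is supersingular and $4\mid p+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kodaira types}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:kod}

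A semistable curve has type $\I_\nu$, and the last row of the table is
Theorem~\ref{super}. The other rows are as follows.

\begin{theorem}
\label{kod}
Suppose $E$ has additive reduction, which is not potentially supersingular
if $l=p$. If $\nu=0$, then $E$ and $E'$ have the same type. If $\nu>0$, their
types are $\I_n^*$ and $\I^*_{n+\nu'-\nu}$, with $n=\nu$ when $l\ne2$.
\end{theorem}

\begin{proof}
As $f=f'$, Ogg's formula and Theorem~\ref{disc} give $m'-m=\nu'-\nu$.
If Lemma~\ref{twist} applies, both types lie in the family $\I_n^*$, where
$m=n+5$, and the claims follow (for $n=\nu$, see Fact~\ref{f:tate}(d)).

Otherwise $\nu=\nu'=0$ and $m=m'$. The number $m$ determines an additive type
both within the family $\I_n^*$ and outside it. For odd $l$, only $\I_0^*$
can occur from this family, and no other additive type has $m=5$. If $l=2$,
then $E$ is potentially supersingular, so $p$ is odd. Then $\bar c$ and
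$\bar c'$ have the same 2-part (Fact~\ref{f:isog}), and the family $\I_n^*$
is characterised by $4\mid\bar c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tamagawa numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:tam}

\begin{theorem}
The quotient $c/c'$ is as stated in Table~\ref{tab}.
\end{theorem}

\begin{proof}
The semistable rows follow from Fact~\ref{f:tate}(a). In every additive row,
$\bar c=\bar c'$ by Theorems \ref{super} and~\ref{kod}. Now $c$ and $c'$
divide $\bar c$, equal it if $\bar c\le2$, and have the same prime-to-$p$
part. So $c=c'$, except possibly in two cases.

\smallskip
\emph{Case 1: $p=3$ and $\bar c=3$.} The type is $\IV$ or $\IV^*$. By Lemmas
\ref{twist} and~\ref{tame}, this occurs in the table only for potentially
good reduction with $l\ne3$. By Fact~\ref{f:tate}(e), the points of $E[3]$
fixed by inertia form a line. Inertia has trivial determinant on $E[3]$, so it
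acts unipotently, and this is its only stable line. The line is therefore
$\ker\phi$, and
$$
  c=3\iff E(K)[3]\ne0\iff\psi=1,
$$
where $\psi$ is the $\{\pm1\}$-valued Galois character on $\ker\phi$.
Likewise, $c'=3$ if and only if the character $\psi'$ on
$\ker\phi^t\cong E[3]/\ker\phi$ is trivial. By the Weil pairing, $\psi\psi'$ is
the character on $\mu_3$. If $\mu_3\subset K$, then $\psi=\psi'$ and $c=c'$.
If not, $\psi$ and $\psi'$ are the two distinct unramified characters with
values in $\{\pm1\}$. Exactly one of them is trivial, which gives $(*)$.

\smallskip
\emph{Case 2: $p=2$ and $\bar c=4$.} The types lie in the family $\I_n^*$, and
these are the entries marked $(\ddagger)$. The norms from $F$ have index 2 in
$K^\times$, so it suffices to show that $c$ is 4 or 2 according as $\Delta$
is a norm or not; the same then holds for $E'$. If $\nu>0$ or $l=2$, this is
Lemma~\ref{twist}(2). (For $l=2$, the last row of the table has $\bar c=3$.)

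Otherwise $l$ is odd, the type is $\I_0^*$, and $c=|E(K)[2]|$ by
Fact~\ref{f:tate}(d,e). As $E(K)$ has a point of order 2, this is 4 if $\Delta$
is a square and 2 if not. Finally, $F/K$ is tamely ramified and $\delta=6$ is
even, so $\Delta$ is a square if and only if it is a norm from $F$.
\end{proof}

This completes the proof of Theorem~\ref{local}.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Standard facts on reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:app}

The notation is that of \S1.1. On any integral Weierstrass equation, the points
with non-singular reduction form a group, on which reduction is a homomorphism
(\cite{Sil1} VII.2.1, whose proof does not use minimality). For a minimal
equation this group is $E_0(K)$. The quotient $E(K)/E_0(K)$, of order $c$, is
the group of Galois invariants of the N\'eron component group, which has
order~$\bar c$.

\begin{fact}[Isogenies; \cite{Sil1} II.4.2, IV.4.3, VII.7, \cite{Sil2} II.4.4, IV.5, IV.10]
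\label{f:isog}
The curves $E$ and $E'$ have isomorphic rational Tate modules. So $f=f'$, and
over each finite extension of $K$ they have the same kind of reduction
(ordinary, supersingular, split multiplicative, nonsplit multiplicative or
additive).

Isogenies extend to N\'eron models. So $\lambda\in\cO_K$, and it is the leading
coefficient of $\phi$ on formal groups. For good reduction, $\phi$ reduces to
an isogeny of degree $p$, which is separable if and only if $\lambda$ is a unit.
The maps induced by $\phi$ and $\phi^t$ on component groups compose to $p$ in
either order, so $c/c'$ and $\bar c/\bar c'$ are powers of $p$.
\end{fact}

\begin{fact}[Tate's algorithm and Ogg's formula; \cite{Sil2} IV.9, IV.11.1]
\label{f:tate}
\leavevmode
\begin{enumerate}
\item[(a)] A semistable curve has type $\I_\nu$ and $\delta=\nu$. Its Tamagawa
number is $1$, $\nu$ or $\gcd(2,\nu)$ for good, split or nonsplit
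multiplicative reduction, respectively.
\item[(b)] We have $\delta=f+m-1$, and the additive types are
$$
\begin{array}{c|ccccccc}
 &\II&\III&\IV&\I_n^*\ (n\ge0)&\IV^*&\III^*&\II^*\\
\hline
m&1&2&3&n+5&7&8&9\\
\bar c&1&2&3&4&3&2&1
\end{array}
$$
\item[(c)] Let $\pi$ be a uniformiser. Suppose an equation has $a_1,a_2\in\m$,
$a_3,a_4\in\m^2$, $a_6\in\m^3$, and
$T^3+a_2\pi^{-1}T^2+a_4\pi^{-2}T+a_6\pi^{-3}$ has no triple root modulo $\m$.
Then it is minimal, of type $\I_n^*$ for some $n\ge0$ (Steps 6 and 7).
\item[(d)] If $l\ne2$, type $\I_n^*$ has $n=\nu$ and $\delta=n+6$. If moreover
$n=0$, the component group is $(\Z/2\Z)^2$, and the reduction becomes good over
every ramified quadratic extension.
\item[(e)] For additive reduction and a prime $\ell\ne l$, the group $E_0(K)$
is uniquely $\ell$-divisible, so $E(K)[\ell]\cong(E(K)/E_0(K))[\ell]$.
The same holds over $K^{nr}$.
\end{enumerate}
\end{fact}

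\begin{fact}[Tate curve; \cite{Sil2} V.3--V.5, \cite{Ser} Ch.~IV, A.1]
\label{f:curve}
A curve with split multiplicative reduction is a Tate curve
$E_q=\mathbb G_m/q^\Z$ with $v(q)=\nu$, and $dz/z$ is a minimal differential on
it. Its subgroups of order $p$ are the groups $\langle r\rangle$ with $r^p=q$,
and $\mu_p$. The quotient maps are $E_q\to E_r$, $z\mapsto z$, and
$E_q\to E_{q^p}$, $z\mapsto z^p$.
\end{fact}

\begin{fact}[Potentially good reduction; \cite{ST} \S2, \cite{Sil1} III.10.1, V.4]
\label{f:good}
\leavevmode
\begin{enumerate}
\item[(a)] If $\nu=0$, inertia acts on $T_\ell E$ (for any $\ell\ne l$) through
a finite group, independent of $\ell$, whose order $e$ divides 24. The curve has
good reduction over the corresponding extension of $K^{nr}$ of degree $e$, so
$12\mid e\delta$. The reduction over $K$ is additive if and only if $e>1$, and
is then tame if and only if $l\nmid e$.
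\item[(b)] In characteristic 2 and 3, the only supersingular $j$-invariant is
$0=1728$. In characteristic $l\ge5$, the invariant 0 is supersingular if and
only if $3\mid l+1$, and 1728 is supersingular if and only if $4\mid l+1$.
\end{enumerate}
\end{fact}

\end{document}
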